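\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ch}{\mathscr C}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack-Thom theorem]{A short proof of the Harnack-Thom theorem for higher cycle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Teh's theorem comparing the Lawson homology
with $\Z_2$-coefficients of a real quasiprojective variety with its
reduced real Lawson homology. One elementary construction of local
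sections gives the two Smith sequences of cycle groups. It also shows
that a connecting homomorphism factors through the group which the
theorem assumes to be weakly contractible. No splitting theorem and no
classifying spaces are needed.
\end{abstract}

\maketitle

\section{Introduction}
Lawson homology \cite{F,L} is the homotopy of the topological group of
algebraic $p$-cycles on a complex variety. Reduced real Lawson
homology, developed by Teh in \cite{T1}, is the homotopy of the group
of real cycles modulo the cycles $z+\bar z$. For a real projective
variety $X$ and $p=0$, these theories give the homology of $X$ and the
$\Z_2$-homology of its real locus $ReX$.

By the Harnack-Thom theorem \cite{Thom}, the total $\Z_2$-Betti number
of $X$ exceeds that of $ReX$ by a nonnegative even integer. Teh
\cite[Theorems 4.6 and 4.9]{T2} extended this to all $p$. The
congruence holds under a finiteness hypothesis, and the inequality
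holds if moreover a certain group $G$ of limit cycles is weakly
contractible. His proof, the only one we know of, uses seven groups
and four long exact sequences, which he derives from Milnor's
universal bundles. Its core is a splitting theorem, which rests on
proving that the real part and the averaged part of a cycle become
continuous on suitable quotients.

We never decompose cycles continuously. Let $P$ be the group of
limits, taken modulo $2$, of cycles whose components are all real. Our
observation is that $P$ is a fibre bundle over the reduced real cycle
group, with fibre $G$. The connecting homomorphism of the second Smith
sequence therefore factors through $\pi_*G$, and the inequality
follows. This bundle costs no extra work, because the local section
which gives the Smith sequence already takes its values in $P$.

The two Smith sequences and the count of ranks are Teh's, and follow
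classical Smith theory \cite[Chapter III]{Br}. Extending a local
section by means of neighbourhood retractions is a method of Dold and
Thom \cite{DT}, adapted to cycle groups by Lima-Filho \cite{Li}. The
closest result to our Theorem \ref{section} is the fibration theorem
of Corti\~nas and Thom \cite{CT} for large semialgebraic groups, which
uses such retractions together with Brumfiel's quotients and Hardt's
triviality theorem. Our version asks for no semialgebraic structure on
the total group or the fibre, and this is why it applies to $P$.

Section 2 fixes the notation. Section 3 constructs the local sections.
Section 4 deduces the theorem, first for projective and then for
quasiprojective varieties. No result of \cite{T1} or \cite{T2} is used.

\section{Review of cycle groups}
Let $X\subset\mathbb P^n$ be a real projective variety, that is, a
complex algebraic set stable under conjugation. It may be singular or
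reducible. Fix $p\geq0$. Let $\Ch=\coprod_d\Ch_d$ be the monoid of
effective $p$-cycles on $X$, graded by degree, and let $\cZ=Z_p(X)$ be
the group of all $p$-cycles. For $z=\sum n_iV_i$ with distinct
irreducible $V_i$, put $\|z\|=\sum|n_i|\deg V_i$, and let
$\cZ_{\leq d}=\{z:\|z\|\leq d\}$.

We use the following foundational facts \cite{F,L,Li}. Each Chow
variety $\Ch_d$ is projective, hence a compact semialgebraic set, and
the cycles supported on a closed subvariety form an algebraic subset
of it. Addition and conjugation on the Chow varieties are continuous
and semialgebraic. The sets $\cZ_{\leq d}$ are compact. With the weak
topology they define, $\cZ$ is a Hausdorff topological group, and
conjugation and the inclusion $\Ch\to\cZ$ are continuous.

Let $\cZ_\R=\{z:\bar z=z\}$ be the closed subgroup of real cycles and
$\cZ^{av}=\{z+\bar z:z\in\cZ\}$ the subgroup of averaged cycles. The
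subgroups $2\cZ$, $2\cZ_\R$ and $\cZ^{av}$ are also closed. Indeed,
each meets $\cZ_{\leq 2d}$ in the image of $\cZ_{\leq d}$ or
$\cZ_\R\cap\cZ_{\leq d}$ under $z\mapsto2z$ or $z\mapsto z+\bar z$. As
in \cite{T2}, put
$$A=\cZ_\R/2\cZ_\R,\qquad B=\cZ/2\cZ,\qquad
C=\cZ^{av}/2\cZ_\R,\qquad E=\cZ_\R/\cZ^{av}.$$
By definition $L_pH_k(X;\Z_2)=\pi_{k-2p}B$ and $RL_pH_k(X)=\pi_{k-p}E$.

These four groups are $\Z_2$-vector spaces with evident bases. For $B$
take all irreducible $p$-dimensional subvarieties $V$; for $E$, those
with $V=\overline V$; for $C$, the sums $V+\overline V$ with
$V\neq\overline V$; and for $A$, the last two kinds together. Hence
the sequences
\begin{equation}\label{smith}
0\to A\to B\xrightarrow{\,z\mapsto z+\bar z\,}C\to0,
\qquad 0\to C\to A\to E\to0
\end{equation}
are exact.

A \emph{subquotient} will mean a group $N=H/H_0$, where $H_0\subset H$
are closed subgroups of $\cZ$. The \emph{norm} of a class in $N$ is
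the least norm of its representatives in $H$. In the four groups above
it is attained by the sum of distinct basis cycles representing the
class. Let $N_{\leq d}$ be the set of classes of norm at most $d$.

\begin{lemma}\label{top}
\begin{enumerate}
\item A continuous map $q:S\to N$ to a subquotient is a quotient map
if each $N_{\leq d}$ lies in the image of a compact set.
\item A continuous norm-preserving injection $i:N\to N'$ of
subquotients is a closed embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ is Hausdorff, and $N_{\leq d}$ is the image of the
compact set $H\cap\cZ_{\leq d}$. So $F\subset N$ is closed if and only
if every $F\cap N_{\leq d}$ is compact. For (1), if $q^{-1}F$ is
closed and $N_{\leq d}\subset q(K)$ with $K$ compact, then
$F\cap N_{\leq d}=q(K\cap q^{-1}F)\cap N_{\leq d}$ is compact. For
(2), use $i(F)\cap N'_{\leq d}=i(F\cap N_{\leq d})$.
\end{proof}

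\begin{definition}
Let $\widetilde P\subset\cZ_\R$ be the group of limits of convergent
sequences of cycles all of whose irreducible components are real. Let
$P$ be its image in $A$, and let $G=P\cap C$. Both have the subspace
topology of $A$.
\end{definition}

The group $Q_p(X)$ of \cite{T2} is $\widetilde P\cap\cZ^{av}$. As
$2\cZ_\R\subset\cZ^{av}$, our $G$ is Teh's group
$(2\cZ_\R+Q_p(X))/2\cZ_\R$. The topologies agree because
$\cZ_\R\to A$ is open. We will not need to know whether $P$ or $G$ is
closed.

\section{The Local Section Theorem}
We need four textbook facts about semialgebraic sets. Closure is
written $\cl$.
\begin{enumerate}
\item[(S1)] Sets defined from semialgebraic sets by first-order
formulas, closures for example, are semialgebraic \cite[\S2.2]{BCR}.
\item[(S2)] A semialgebraic equivalence relation has a semialgebraic
set of representatives \cite[Chapter 6, \S1]{vdD}.
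\item[(S3)] If $T\neq\emptyset$, then
$\dim(\cl T-T)<\dim T=\dim\cl T$ \cite[\S2.8]{BCR}.
\item[(S4)] A closed semialgebraic subset of a compact semialgebraic
set is a retract of an open neighbourhood, since the pair can be
triangulated \cite[\S9.2]{BCR}.
\end{enumerate}

\begin{theorem}\label{section}
Let $f:M\to N$ be a continuous homomorphism of topological abelian
groups, with $N$ Hausdorff. Let $S=\coprod_{d\geq0}S_d$ be a disjoint
union of compact semialgebraic sets, let $j:S\to M$ be continuous, and
put $q=f\circ j$. Suppose that
\begin{enumerate}
\item[(a)] $q$ is a quotient map onto $N$;
\item[(b)] the relation $q(x)=q(y)$ is semialgebraic on each
$S_d\times S_e$.
\end{enumerate}
Then $f$ has a continuous section near $0$, and is a fibre bundle with
fibre $\ker f$.
\end{theorem}

\begin{proof}
Let $K,L\subset S$ be compact semialgebraic sets. We claim that a
continuous section $s$ of $f$ on an open subset $W$ of $q(K)$ extends
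to one on an open subset $W'$ of $q(K\cup L)$ with $W'\cap q(K)=W$.

The set $L_0=L\cap q^{-1}q(K)$ is closed, and it is semialgebraic by
(b). Suppose first that $q$ is injective on $L-L_0$. Choose a
retraction $r:O\to L_0$ of an open neighbourhood of $L_0$ in $L$. On
the open set $O'=\{x\in O:q(rx)\in W\}$ define
$$t(x)=j(x)-j(rx)+s(q(rx)).$$
Then $f\circ t=q$, and $t=s\circ q$ on
$O'\cap L_0=L_0\cap q^{-1}W$. By compactness, the Hausdorff space
$q(K\cup L)$ is $q(K)$ with $L$ attached along $q|_{L_0}$. Hence
$W'=W\cup q(O')$ is open in it, and $s$ and $t$ glue to the required
section.

In general we use induction on $\dim L$, the case $L=\emptyset$ being
trivial. By (S2) there is a semialgebraic $T\subset L$ which $q$ maps
bijectively onto $q(L)$. By (S3), $L_1=\cl(\cl T-T)$ has smaller
dimension than $L$, so we can extend $s$ to an open subset of
$q(K\cup L_1)$. Since $\cl T-L_1\subset T$, the first case now applies
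to the sets $K\cup L_1$ and $\cl T$. Their union has image
$q(K\cup L)$, and the claim follows.

Start with $K$ a point of $q^{-1}(0)$ and $s(0)=0$, and adjoin
$S_0,S_1,\dots$ in turn. The result is a section $s$ on a set
$W\ni0$ such that, for every $d$, the set $S_d\cap q^{-1}W$ is open
and $s\circ q$ is continuous on it. By (a), $W$ is open and $s$ is
continuous. The map $(w,h)\mapsto s(w)+h$ is a homeomorphism
$W\times\ker f\to f^{-1}W$, and its translates trivialize $f$ near
every point of $N$.
\end{proof}

\begin{proposition}\label{bundles}
The sequences
$$A\to B\to C,\qquad C\to A\to E,\qquad G\to P\to E$$
are fibre bundles.
\end{proposition}

\begin{proof}
By \eqref{smith}, Lemma \ref{top}(2) and the definition of $G$, the
first group of each sequence is the kernel of the second map, with the
subspace topology. We apply Theorem \ref{section}, with $j$ sending a
cycle to its class.

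For $B\to C$ take $S_d=\Ch_d$. A class in $C_{\leq d}$ is represented
by $x+\bar x$ with $x$ effective of degree at most $d$, so Lemma
\ref{top}(1) gives (a). Moreover $q(x)=q(y)$ if and only if
\begin{equation}\label{rel1}
x+\bar x+y+\bar y=2u\quad\text{for some }u\in\Ch.
\end{equation}
The degree of $u$ is determined by those of $x$ and $y$, so (S1) gives
(b).

For both $A\to E$ and $P\to E$, let $S_d$ be the closure in $\Ch_d$ of
the set of cycles all of whose components are real. These are the
cycles $x$ for which $x=u+v$ with $u,v\in\Ch$ implies $u=\bar u$.
Hence $S_d$ is compact and semialgebraic, and $j(S_d)\subset P$ by the
definition of $P$. A class in $E_{\leq d}$ is represented by a sum of
real irreducible subvarieties of total degree at most $d$, which gives
(a). Finally $q(x)=q(y)$ if and only if
\begin{equation}\label{rel2}
x+y=u+\bar u\quad\text{for some }u\in\Ch,
\end{equation}
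which gives (b).
\end{proof}

In \cite[Proposition 4.1]{T2} homotopy sequences are deduced from
closedness of the subgroup in a compactly generated group. The
following example, which is not used later, shows that this hypothesis
alone does not give an exact sequence with the natural maps.

\begin{example}
The metric group $M=\{x\in\ell^1:nx_n\in\Z\text{ for all }n\geq1\}$
contains no nonconstant path. By binary expansion, each real number
$t$ equals $\sum x_n$ for some $x\in M$ of norm $|t|$. So summation
$M\to\R/\Z$ is open and onto, and its closed kernel $H$ satisfies
$\pi_1(M/H)=\Z$. But $\pi_1M=0$ and $\pi_0H\to\pi_0M$ is injective.
\end{example}

\section{The Generalized Harnack-Thom Theorem}
If a topological abelian group $N$ is killed by $2$, then
$\pi_*N=\bigoplus_{k\geq0}\pi_kN$ is a $\Z_2$-vector space. Write
$b(N)$ for its dimension and, when this is finite,
$\chi(N)=\sum(-1)^k\dim\pi_kN$. The invariants of \cite{T2} are
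\begin{gather*}
B(p)(X)=b(B),\qquad B(p)(X)_\R=b(A),\qquad \beta(p)(X)=b(E),\\
\chi_p(X)=\chi(B),\qquad R\chi_p(ReX)=\chi(E).
\end{gather*}

\begin{theorem}[Teh]\label{main}
Let $X$ be a real projective variety for which $B(p)(X)$ and
$B(p)(X)_\R$ are finite. Then $\beta(p)(X)$ is finite, and
\begin{enumerate}
\item $\chi_p(X)\equiv R\chi_p(ReX)\pmod 2$;
\item $B(p)(X)\equiv\beta(p)(X)\pmod 2$;
\item $\beta(p)(X)\leq B(p)(X)$ if $G$ is weakly contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two bundles of Proposition \ref{bundles} have long exact
homotopy sequences of $\Z_2$-vector spaces, each ending with a
surjection on $\pi_0$. Let
$$\delta:\pi_*C\to\pi_{*-1}A,\qquad\partial:\pi_*E\to\pi_{*-1}C$$
be the connecting homomorphisms. Exactness shows that $b(C)$, and then
$b(E)$, is finite, and that
$$b(B)=b(A)+b(C)-2\rk\delta,\qquad b(A)=b(C)+b(E)-2\rk\partial.$$
Adding these equations gives
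\begin{equation}\label{count}
b(B)-b(E)=2\dim\ker\delta-2\rk\partial.
\end{equation}
This proves (2), and (1) follows because $\chi\equiv b\pmod2$.

The inclusion $P\subset A$ is a map of bundles over $E$. By
naturality, $\partial$ factors as
$$\pi_*E\to\pi_{*-1}G\to\pi_{*-1}C.$$
If $G$ is weakly contractible, then $\partial=0$, and \eqref{count}
gives (3).
\end{proof}

The same factorization gives $\beta(p)(X)\leq B(p)(X)+2b(G)$ with no
hypothesis on $G$.

Now let $U=X-Y$, where $Y\subset X$ are real projective varieties.
Denote the groups attached to $Y$ by primes. By Lemma \ref{top}(2)
they are topological subgroups of the corresponding groups of $X$. For
$N=A,B,C,E$ put $N_U=N/N'$. The invariants of $U$ are defined as
above, with $A_U,B_U,E_U$ in place of $A,B,E$.

\begin{theorem}[Teh]\label{open}
If $B(p)(U)$ and $B(p)(U)_\R$ are finite, then $\beta(p)(U)$ is
finite, and
\begin{enumerate}
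\item $\chi_p(U)\equiv R\chi_p(ReU)\pmod 2$;
\item $B(p)(U)\equiv\beta(p)(U)\pmod 2$;
\item $\beta(p)(U)\leq B(p)(U)$ if $G/G'$ is weakly contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N=H/H_0$ is one of the four groups, then $N_U=H/(H_0+H')$, where
$H'$ is the closed subgroup of cycles in $H$ supported on $Y$.
Separating the components of a cycle that lie in $Y$ from the others
gives
$$(H_0+H')\cap\cZ_{\leq d}=
\bigl((H_0\cap\cZ_{\leq d})+(H'\cap\cZ_{\leq d})\bigr)\cap\cZ_{\leq d},$$
which is compact. So $N_U$ is a subquotient. It has as a basis those
basis cycles of $N$ which are not supported on $Y$. The proof of
Proposition \ref{bundles} therefore applies with the same sets $S_d$.
The only change is that an arbitrary effective cycle on $Y$ is added
to the right sides of \eqref{rel1} and \eqref{rel2}, and all degrees
remain bounded. We obtain bundles
$$A_U\to B_U\to C_U,\qquad C_U\to A_U\to E_U,\qquad J\to P\to E_U,$$
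where $J$ is the inverse image of $E'$ under $f:P\to E$. The first two
give finiteness and \eqref{count} for $U$, hence (1) and (2). The map
$P\to A_U$ of bundles over $E_U$ shows that $\partial$ factors through
$\pi_*J\to\pi_*C_U$. For (3) it thus suffices to factor $J\to C_U$
continuously through $G/G'$.

By Proposition \ref{bundles} for $Y$, the map $P'\to E'$ is onto, has
kernel $G'$, and has a continuous section $s'$ near $0$. So each
$x\in J$ is a sum $g+x'$ with $g\in G$ and $x'\in P'$, and $g$ is
unique modulo $G'$. The homomorphism $J\to G/G'$, $x\mapsto g+G'$, is
continuous, because near $0$ we may take $g=x-s'(f(x))$. Since
$P'\subset A'$, its composite with $G/G'\to C_U$ is the given map
$J\to C_U$.
\end{proof}

\begin{corollary}[Harnack-Thom]
For every real quasiprojective variety $U$, the number
$\dim H^{BM}_*(U;\Z_2)-\dim H^{BM}_*(ReU;\Z_2)$ is nonnegative and
even.
\end{corollary}

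\begin{proof}
Take $p=0$ and let $\sigma$ denote conjugation. By Lemma \ref{top}(1),
$B_U$, $C_U$ and $E_U$ are the free topological $\Z_2$-modules on the
compact polyhedral pairs $(X,Y)$, $(X/\sigma,\,ReX\cup Y/\sigma)$ and
$(ReX,ReY)$. By the Dold-Thom theorem \cite{DT}, their homotopy groups
are the $\Z_2$-homology groups of these pairs. In particular $b(B_U)$
and $b(A_U)\leq b(C_U)+b(E_U)$ are finite. The zero-cycles supported
on $ReX$ form a closed subgroup, which meets $\cZ^{av}$ inside
$2\cZ_\R$. Hence $G=0$, and Theorem \ref{open} applies.
\end{proof}

\end{document}
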